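\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pols}{\mathcal{P}}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\weak}{\xrightarrow{w}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\coef}[1]{\widetilde{\mathsf{e}}_{#1}}

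\begin{document}

\title[The limit theorem for finite free perpetuities]{A contraction proof of the limit theorem\\ for finite free perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Bihan and Ko\l{}odziejek that admissible finite free perpetuities have nonnegative roots, and that their empirical root distributions converge to the unique solution of a free fixed-point equation.

The proof rests on one elementary inequality, obtained by moving the roots of a polynomial one at a time. In fixed degree it reduces the problem to Banach's fixed-point theorem. Since it is uniform in the degree, it also yields the convergence, together with existence and uniqueness for the limiting equation. The theory of free perpetuities and the operator model used in the original proof are not needed.
\end{abstract}

\maketitle

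\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:intro}
p(z)=\E\!\left[A^n\,p\!\left(\frac{z-B}{A}\right)\mathbf 1_{\{A\ne0\}}\right]
+\E\!\left[(z-B)^n\mathbf 1_{\{A=0\}}\right]
\end{equation}
for a monic polynomial $p$ of degree $n$, in which the complex random variables $A,B\in L^n$ are given. Le Bihan and Ko\l{}odziejek \cite{LK} introduced its solutions under the name of finite free perpetuities of order $n$. The name reflects the fact that, for $p(z)=\E[(z-X)^n]$ with $X$ independent of $(A,B)$, equation \eqref{eq:intro} asks that the perpetuity equation $X\stackrel{d}{=}AX+B$ hold for the first $n$ moments.

For the pairs $(A,B)$ called admissible in \cite{LK}, equation \eqref{eq:intro} reads
\[
p=T_np,
\]
where $T_n$ is a composition of finite free convolutions $\boxplus_n$ and $\boxtimes_n$ with given polynomials. The corresponding composition of free convolutions is a map $T$ on probability measures. The main theorem of \cite{LK}, Theorem~6.3, treats the subcritical regime, with given polynomials whose roots are nonnegative. It states that the fixed point of $T_n$ has nonnegative roots, and that their empirical distribution converges to the unique fixed point of $T$.

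The proof in \cite{LK}, which is the only one we know of, consists of two separate arguments. In fixed degree, one runs a random affine recursion, proves by induction and a Stolz--Ces\`aro lemma that each of its moments converges, and locates the roots of the limit by Rouch\'e's theorem. In large degree, one realizes each subsequential limit as the law of an operator affiliated with a von Neumann algebra and estimates the traces of the coefficients of its affine equation. After a polar decomposition, the limit is identified through the existence and uniqueness theorems for free perpetuities \cite[Theorems 4.2 and 4.6]{BKS}.

We replace both arguments by one observation. Move a single root of $p$ from $x$ to $y$. Then the distribution function of the roots of the iterate $T_n^Np$ changes in one direction only, and by at most $1/n$. The area between the old and new graphs is therefore the change of the mean, which equals $\E[A]^N|x-y|/n$. The bound on the area makes $T_n$ a contraction. The bound on the height controls the effect of large roots, and so gives uniqueness for $T$ without any moment assumption on the solution.

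Apart from textbook facts, the proof uses two known results, both about a single convolution and both also used in \cite{LK}: finite free convolutions preserve real roots, and they approximate the free convolutions. No result on perpetuities is assumed. We also obtain slightly more than \cite[Theorem 6.3]{LK}. The hypothesis $|\E[A^m]|<1$ is needed only for $m=1$, and the limit attracts every probability measure on $\Rp$ under iteration of $T$.

The ingredients of the observation have the following sources. Its first half is the preservation of interlacing, which goes back to the Hermite--Kakeya--Obreschkoff theorem; see \cite[Theorem 6.3.8]{RS} and \cite[Proposition 2.11]{MMP}. The closest earlier results are the monotonicity of finite free convolutions \cite[Theorem 4.4]{AFPU} and Fujie's bounds for them in the Kolmogorov distance \cite{Fujie}. Deriving an $L^1$ contraction from monotonicity and a known integral is an idea of Crandall and Tartar \cite{CT}. Related contraction properties of the roots under $\boxplus_n$ are studied in \cite{GSS,HH}, and the use of Banach's theorem for distributional equations is the classical contraction method; see \cite{Roesler}. From \cite{LK} we keep, with proofs, the reformulation $p=T_np$, the recursion for the coefficients, the bound on the mean, and the passage to the limit in the fixed-point equation.

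\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and states the two quoted results. Section~\ref{sec:contr} proves the inequality on which the argument rests. We apply it in fixed degree in Section~\ref{sec:ffp}, and to the large-degree limit in Section~\ref{sec:approx}, where the main theorem is stated and proved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and measures - notation}

\begin{notation}
Let $\mathbb K$ be one of $\C$, $\R$, $\Rp$.
\begin{itemize}
\item $\pols_n(\mathbb K)$ stands for the monic polynomials of degree $n$ whose roots lie in $\mathbb K$, and $\MM(\mathbb K)$ for the probability measures on $\mathbb K$.
\item The distribution function of $\mu\in\MM(\R)$ is $F_\mu(t)=\mu((-\infty,t])$.
\item The roots of $p\in\pols_n(\R)$ are $\lambda_1(p)\le\dots\le\lambda_n(p)$. Their empirical distribution is $\meas{p}=\frac1n\sum_j\delta_{\lambda_j(p)}$, and $F_p=F_{\meas{p}}$.
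\item The normalized coefficients of a polynomial $p$ of degree at most $n$ are defined by
\[
p(z)=\sum_{k=0}^n(-1)^k\binom nk\coef{k}(p)\,z^{n-k}.
\]
\item For a complex random variable $X\in L^n$ we put $p_X(z)=\E[(z-X)^n]$, so that $\coef{k}(p_X)=\E[X^k]$.
\end{itemize}
\end{notation}

For $p\in\pols_n(\C)$, the coefficient $\coef{1}(p)$ is the mean of the roots. Every such $p$ equals $p_X$ for some finitely valued $X$. Indeed, Newton's identities provide $n$ complex numbers with power sums $n\coef{1}(p),\dots,n\coef{n}(p)$, and we take $X$ uniform on this list. This is the $U$-transform of Marcus \cite{Marcus}.

We equip $\MM(\Rp)$ with the metric
\[
d(\mu,\nu)=\int_0^\infty|F_\mu(t)-F_\nu(t)|\,e^{-t}\,\dt .
\]
It metrizes weak convergence, since the latter is equivalent to almost everywhere convergence of distribution functions.

\subsection{Finite free convolutions}

\begin{definition}[\cite{MSS}]\label{def:conv}
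The bilinear operations $\boxplus_n$ and $\boxtimes_n$ on polynomials of degree at most $n$ are given, for $0\le k\le n$, by
\[
\coef{k}(p\boxplus_nq)=\sum_{j=0}^k\binom kj\coef{j}(p)\,\coef{k-j}(q),
\qquad
\coef{k}(p\boxtimes_nq)=\coef{k}(p)\,\coef{k}(q).
\]
\end{definition}

The first result we quote is classical; see also \cite[Section 2]{MMP}.

\begin{theorem}[Walsh \cite{Walsh}, Szeg\H{o} \cite{Szego}]\label{thm:WS}
If $p\in\pols_n(\Rp)$, then the maps $q\mapsto p\boxplus_nq$ and $q\mapsto p\boxtimes_nq$ send $\pols_n(\R)$ into itself.
\end{theorem}

These maps also preserve $\pols_n(\Rp)$, because $q\in\pols_n(\R)$ has nonnegative roots if and only if all $\coef{k}(q)$ are nonnegative.

\subsection{Approximation of free convolutions}

We write $\boxplus$ and $\boxtimes$ for the free additive and multiplicative convolutions \cite{BV}. The proof of the main theorem uses them only through the following statement.

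\begin{theorem}[{\cite[Theorem 1.3]{Fujie}, \cite[Proposition 10.1]{AFPU}}]\label{thm:approx}
Let $p_n,q_n\in\pols_n(\Rp)$, $n\in\N$, and $\mu,\nu\in\MM(\Rp)$. If $\meas{p_n}\weak\mu$ and $\meas{q_n}\weak\nu$, then
\[
\meas{p_n\boxplus_nq_n}\weak\mu\boxplus\nu
\qquad\text{and}\qquad
\meas{p_n\boxtimes_nq_n}\weak\mu\boxtimes\nu .
\]
\end{theorem}

\section{A contraction estimate}\label{sec:contr}

The next lemma will be used twice: with $w\equiv1$ in fixed degree, and with the weight of the metric $d$ in the limit.

\begin{lemma}\label{lem:key}
Let $L$ be a linear operator on polynomials of degree at most $n$ which maps $\pols_n(\R)$ into itself. Suppose that, for some $\alpha\ge0$ and $\beta\in\R$,
\[
\coef{1}(Lp)=\alpha\,\coef{1}(p)+\beta,\qquad p\in\pols_n(\R).
\]
Let $p(z)=\prod_{j=1}^n(z-x_j)$ and $q(z)=\prod_{j=1}^n(z-y_j)$ with $x_j,y_j\in\R$. Then, for every measurable $w\colon\R\to[0,1]$, with $\|w\|_1=\infty$ allowed,
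\[
\int_\R|F_{Lp}-F_{Lq}|\,w\,\dt\le\frac1n\sum_{j=1}^n\min\bigl\{\|w\|_1,\ \alpha|x_j-y_j|\bigr\}.
\]
\end{lemma}

\begin{proof}
Replace $x_j$ by $y_j$ for one $j$ at a time. By the triangle inequality, it suffices to treat $p=(z-x)r$ and $q=(z-y)r$ with $r\in\pols_{n-1}(\R)$. We may assume that $Lp\ne Lq$.

For real $c\ne1$ we have
\[
\frac{p-cq}{1-c}=\Bigl(z-\frac{x-cy}{1-c}\Bigr)r\in\pols_n(\R),
\]
so $Lp-cLq$ has only real roots. Thus, on the open upper half-plane, the nonconstant holomorphic function $Lp/Lq$ omits every real value $c\ne1$. Its image is open, so it omits $1$ as well. Consequently its continuous argument
\[
\theta(z)=\sum_{j=1}^n\arg\bigl(z-\lambda_j(Lp)\bigr)-\sum_{j=1}^n\arg\bigl(z-\lambda_j(Lq)\bigr),
\qquad \arg\in(0,\pi),
\]
stays in a single interval $(k\pi,(k+1)\pi)$ with $k\in\mathbb Z$.

Let $z$ tend to a real point $t$ which is a root of neither $Lp$ nor $Lq$. Then $\arg(z-\lambda)\to\pi\mathbf 1_{\{\lambda>t\}}$ for each root $\lambda$, so $\theta(z)/\pi$ tends to the integer $n(F_{Lq}(t)-F_{Lp}(t))$. This integer therefore equals $k$ or $k+1$. It vanishes for large $t$, whence $k\in\{-1,0\}$.

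It follows that, off a finite set, $F_{Lq}-F_{Lp}$ does not change sign and $|F_{Lq}-F_{Lp}|\le1/n$. The second property bounds the weighted integral by $\|w\|_1/n$. The first property and $w\le1$ bound it by
\[
\Bigl|\int_\R(F_{Lq}-F_{Lp})\,\dt\Bigr|=|\coef{1}(Lp)-\coef{1}(Lq)|=\frac{\alpha|x-y|}{n}.\qedhere
\]
\end{proof}

\section{Finite free perpetuities}\label{sec:ffp}

\subsection{Admissible pairs}

Written coefficient by coefficient, equation \eqref{eq:intro} for $p\in\pols_n(\C)$ becomes
\begin{equation}\label{eq:rec}
\coef{k}(p)=\sum_{j=0}^k\binom kj\E[A^jB^{k-j}]\,\coef{j}(p),\qquad k=1,\dots,n.
\end{equation}
In \cite[Definition 5.1]{LK}, a finite free perpetuity is a polynomial $p_X$ such that $\E[X^k]=\E[(AX+B)^k]$ for $k\le n$ and $\E[X^iA^iB^j]=\E[X^i]\E[A^iB^j]$ for $i+j\le n$. This is the same notion. Such a $p_X$ satisfies \eqref{eq:rec} by the binomial theorem, and any solution of \eqref{eq:rec} can be written as $p_X$ with $X$ independent of $(A,B)$.

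\begin{definition}[{\cite[Definitions 5.7 and 6.2]{LK}}]
Let $\kappa\in\N$ and $\II\subset\{1,\dots,\kappa\}$. Given independent complex random variables $D_1,\dots,D_\kappa\in L^n$, define $A'$ and $B'$ by
\[
A'x+B'=(g_\kappa\circ\dots\circ g_1)(x),
\qquad
g_i(x)=\begin{cases}D_ix,&i\in\II,\\ x+D_i,&i\notin\II.\end{cases}
\]
A pair $(A,B)$ is $n$-admissible if, for some such data, $\E[A^iB^j]=\E[(A')^i(B')^j]$ whenever $i+j\le n$. A sequence $(A_n,B_n)_n$ is admissible if its $n$th term is $n$-admissible for every $n$, with the same $\kappa$ and $\II$.
\end{definition}

For an $n$-admissible pair we put $p_n^{[i]}=p_{D_i}$ and define the linear operator
\[
T_np=p_n^{[\kappa]}\boxast_n^{(\kappa)}\Bigl(\cdots\boxast_n^{(2)}\bigl(p_n^{[1]}\boxast_n^{(1)}p\bigr)\Bigr),
\]
where $\boxast_n^{(i)}$ means $\boxtimes_n$ for $i\in\II$ and $\boxplus_n$ for $i\notin\II$. The following reformulation is taken from \cite[Corollary 5.9]{LK}.

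\begin{lemma}\label{lem:T}
The finite free perpetuities generated by an $n$-admissible pair $(A,B)$ are the fixed points of $T_n$ in $\pols_n(\C)$. Moreover,
\begin{equation}\label{eq:mean}
\coef{1}(T_np)=\E[A]\,\coef{1}(p)+\E[B],\qquad p\in\pols_n(\C).
\end{equation}
\end{lemma}

\begin{proof}
For independent $D,Y\in L^n$, Definition~\ref{def:conv} says that $p_D\boxplus_np_Y=p_{D+Y}$ and $p_D\boxtimes_np_Y=p_{DY}$. Writing $p=p_X$ with $X$ independent of $(D_i)_i$, we get $T_np=p_{A'X+B'}$. Hence $\coef{k}(T_np)$ is the right-hand side of \eqref{eq:rec}, which gives both claims.
\end{proof}

\subsection{Existence, uniqueness and nonnegative roots}

Assume from now on that all $p_n^{[i]}$ belong to $\pols_n(\Rp)$. By Theorem~\ref{thm:WS} and the sentence after it, $T_n$ preserves $\pols_n(\R)$ and $\pols_n(\Rp)$. The numbers
\[
\E[A^k]=\prod_{i\in\II}\coef{k}(p_n^{[i]})\quad(1\le k\le n)
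\qquad\text{and}\qquad
\E[B]=\coef{1}(T_nz^n)
\]
are nonnegative. By \eqref{eq:mean}, Lemma~\ref{lem:key} applies to every iterate $L=T_n^N$, with $\alpha=\E[A]^N$.

\begin{proposition}\label{prop:fixed}
If $\E[A]<1$, then $(A,B)$ generates exactly one finite free perpetuity of order $n$. Its roots are nonnegative, and their mean is $\E[B]/(1-\E[A])$.
\end{proposition}

\begin{proof}
The metric
\[
W(p,q)=\int_\R|F_p-F_q|\,\dt=\frac1n\sum_{j=1}^n|\lambda_j(p)-\lambda_j(q)|
\]
is complete on $\pols_n(\Rp)$, since the ordered root vectors form a closed cone in $\R^n$. Lemma~\ref{lem:key} with $w\equiv1$ gives $W(T_np,T_nq)\le\E[A]\,W(p,q)$. By Banach's theorem, $T_n$ has a fixed point in $\pols_n(\Rp)$, and \eqref{eq:mean} gives the mean of its roots.

Maclaurin's inequality $\coef{k}(p_n^{[i]})\le\coef{1}(p_n^{[i]})^k$ shows that $\E[A^k]\le\E[A]^k<1$. Thus \eqref{eq:rec} determines $\coef{1}(p),\dots,\coef{n}(p)$ one after another, and there is no other solution in $\pols_n(\C)$.
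\end{proof}

\section{Approximation of free perpetuities}\label{sec:approx}

Given $\mu_1,\dots,\mu_\kappa\in\MM(\Rp)$, the free counterpart of $T_n$ is the map
\[
T\nu=\mu_\kappa\boxast^{(\kappa)}\Bigl(\cdots\boxast^{(2)}\bigl(\mu_1\boxast^{(1)}\nu\bigr)\Bigr),\qquad\nu\in\MM(\Rp),
\]
where $\boxast^{(i)}$ means $\boxtimes$ for $i\in\II$ and $\boxplus$ for $i\notin\II$. The equation $\mu=T\mu$ is the free perpetuity fixed-point equation of \cite[Theorem 6.3]{LK}. We can now prove that theorem.

\begin{theorem}\label{thm:main}
Let $(A_n,B_n)_n$ be an admissible sequence such that
\begin{itemize}
\item[(i)] $p_n^{[i]}\in\pols_n(\Rp)$ for all $i$ and $n$, and $\E[A_n]<1$ for all $n$,
\item[(ii)] $\limsup_{n\to\infty}\E[A_n]<1$ and $\limsup_{n\to\infty}\E[B_n]<\infty$,
\item[(iii)] $\meas{p_n^{[i]}}\weak\mu_i\in\MM(\Rp)$ for $i=1,\dots,\kappa$.
\end{itemize}
Then each pair $(A_n,B_n)$ generates exactly one finite free perpetuity $p_n$ of order $n$, and $p_n\in\pols_n(\Rp)$. The measures $\meas{p_n}$ converge weakly, and their limit $\mu$ is the only solution of $\mu=T\mu$ in $\MM(\Rp)$.

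In addition, $T^N\nu\weak\mu$ as $N\to\infty$, for every $\nu\in\MM(\Rp)$.
\end{theorem}

\begin{proof}
The claims for fixed $n$ are Proposition~\ref{prop:fixed}. By that proposition, (i) and (ii),
\[
a:=\sup_n\E[A_n]<1,
\qquad
M:=\sup_n\coef{1}(p_n)=\sup_n\frac{\E[B_n]}{1-\E[A_n]}<\infty.
\]
Fix $\nu\in\MM(\Rp)$ and $N\in\N$. Choose $q_n\in\pols_n(\Rp)$ with $\meas{q_n}\weak\nu$; for instance, take as roots the quantiles of $\nu$ of orders $j/(n+1)$, $1\le j\le n$. Apply Lemma~\ref{lem:key} to $p_n$ and $q_n$, with $L=T_n^N$ and $w(t)=e^{-t}\mathbf 1_{\{t\ge0\}}$. Since $T_n^Np_n=p_n$, and since
\[
\min\{1,a^N|x-y|\}\le a^Nx+\min\{1,a^Ny\}\qquad\text{for }x,y\ge0,
\]
we obtain
\[
d\bigl(\meas{p_n},\meas{T_n^Nq_n}\bigr)\le a^NM+\int\min\{1,a^Nt\}\,\meas{q_n}(\dt).
\]
Theorem~\ref{thm:approx}, used $\kappa N$ times, gives $\meas{T_n^Nq_n}\weak T^N\nu$ as $n\to\infty$. Therefore
\begin{equation}\label{eq:main}
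\limsup_{n\to\infty}d\bigl(\meas{p_n},T^N\nu\bigr)\le\varepsilon_N(\nu):=a^NM+\int\min\{1,a^Nt\}\,\nu(\dt).
\end{equation}
By bounded convergence, $\varepsilon_N(\nu)\to0$ as $N\to\infty$.

It follows from \eqref{eq:main} that $\limsup_{m,n\to\infty}d(\meas{p_m},\meas{p_n})\le2\varepsilon_N(\nu)$ for every $N$, so the sequence $(\meas{p_n})_n$ is Cauchy. It is tight, because its means are at most $M$. Hence it converges to some $\mu\in\MM(\Rp)$. Theorem~\ref{thm:approx} turns $p_n=T_np_n$ into $\mu=T\mu$.

Finally, \eqref{eq:main} now reads $d(\mu,T^N\nu)\le\varepsilon_N(\nu)$. Thus $T^N\nu\weak\mu$ for every $\nu\in\MM(\Rp)$. In particular, $T\nu=\nu$ forces $\nu=\mu$.
\end{proof}

\begin{remark}[Polynomial reformulation]
Any polynomials $p_n^{[1]},\dots,p_n^{[\kappa]}\in\pols_n(\Rp)$ are of the form $p_{D_1},\dots,p_{D_\kappa}$ with independent $D_i$. So Theorem~\ref{thm:main} may be read as a statement about the fixed points of $T_n$, with $\prod_{i\in\II}\coef{1}(p_n^{[i]})$ in place of $\E[A_n]$ and $\coef{1}(T_nz^n)$ in place of $\E[B_n]$. This gives \cite[Theorem 6.4]{LK}.
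\end{remark}

\begin{remark}[Solutions on the whole line]
The map $T$ extends to $\MM(\R)$, where it has no further fixed points. Write $\sigma\le\sigma'$ if $F_\sigma\ge F_{\sigma'}$. By \cite[Propositions 4.15 and 4.16]{BV}, this order on $\MM(\R)$ is preserved by free additive convolution with any probability measure on $\R$, and by free multiplicative convolution with any probability measure on $\Rp$.

Let $T_0$ be the map $T$ with $\mu_i$ replaced by $\delta_0$ for all $i\notin\II$. Theorem~\ref{thm:main}, with $D_i=0$ for these $i$, shows that $T_0^N\sigma\weak\delta_0$ for $\sigma\in\MM(\Rp)$. Since $T_0$ consists of multiplicative convolutions only, it commutes with the reflection $t\mapsto-t$, and the same holds for measures on $(-\infty,0]$.

Now let $\nu=T\nu\in\MM(\R)$, and let $\nu_-$ be the image of $\nu$ under $t\mapsto\min\{t,0\}$. Then $\nu=T^N\nu\ge T_0^N\nu_-\weak\delta_0$. Hence $\nu\in\MM(\Rp)$, and so $\nu=\mu$.
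\end{remark}

\end{document}
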